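\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\s}{\mathfrak s}
\newcommand{\Kbar}{\overline K}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}[section]
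\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title{Isogeny classes of abelian varieties over large algebraic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and let $\Kbar(\sigma)$ be the subfield of $\Kbar$ fixed by $e$ independent Haar-random elements of $\Gal(\Kbar/K)$. We determine when Faltings' finiteness theorem for isogeny classes remains true over this field. With probability one, every abelian variety over $\Kbar(\sigma)$ has a finite isogeny class if $e\geq 3$, and every non-zero one has an infinite isogeny class if $e=1$. For $e=2$ both behaviors occur. When the $\ell$-adic monodromy groups are connected, the outcome is decided by their simple factors of type $A_1$. As an application, we extend a theorem of Frey and Jarden on complex multiplication from elliptic curves to higher dimensions, with a sharp result for surfaces.
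\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a non-zero abelian variety over a field $F$. Its \emph{isogeny class} is the set of $F$-isomorphism classes of abelian varieties that are $F$-isogenous to $A$. When $F$ is a number field $K$, this set is finite by a theorem of Faltings \cite{Fa,De,Za85}. Over an algebraic closure $\Kbar$ it is infinite. We ask at what point between $K$ and $\Kbar$ finiteness is lost.

Write $\Gal_F=\Gal(\Kbar/F)$ for a subfield $F$ of $\Kbar$. An $e$-tuple $\sigma=(\sigma_1,\ldots,\sigma_e)\in\Gal_K^e$ has a fixed field $\Kbar(\sigma)$, and the words ``almost all'' will refer to Haar measure on $\Gal_K^e$. Several finiteness theorems fail over almost all of these fields, whatever the value of $e$. The field $\Kbar(\sigma)$ is pseudo-algebraically closed \cite{FJ}, so the Mordell conjecture is false over it. Frey and Jarden \cite{FrJ74} showed that the Mordell--Weil theorem fails as well.

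Other finiteness statements depend on $e$. Geyer and Jarden \cite{GJ} proved for elliptic curves, and conjectured in general, that $A(\Kbar(\sigma))$ almost always has finite torsion when $e\geq 2$ and infinite torsion when $e=1$. Over number fields the first assertion is due to Jacobson and Jarden \cite{JJ} and the second to Zywina \cite{Zy16}. Other finitely generated fields are treated by Jarden and Petersen \cite{JP} and in a recent preprint of Chen \cite{Ch}. Frey and Jarden \cite{FrJ05} showed that $\Qbar(\sigma)$ almost always contains finitely many $j$-invariants of CM elliptic curves when $e\geq4$, and infinitely many when $e\leq 3$. Zarhin \cite{Za10} studied the Tate conjecture over infinite cyclotomic extensions, but we know of no earlier treatment of isogeny classes over the fields $\Kbar(\sigma)$. Our main result is that the threshold for them is $e=3$.

\begin{thm}\label{T:main}
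Let $K$ be a number field and let $e\geq1$. For almost all $\sigma\in\Gal_K^e$, the following hold for every non-zero abelian variety $A$ over $F=\Kbar(\sigma)$.
\begin{enumerate}
\item\label{I:one} If $e=1$, then the isogeny class of $A$ is infinite.
\item\label{I:Tate} If $e\geq2$, then for every prime $\ell$ the $\Gal_F$-module $V_\ell(A)$ is semisimple, and the natural map $\End(A)\otimes\ZZ_\ell\to\End_{\Gal_F}(T_\ell(A))$ is an isomorphism.
\item\label{I:three} If $e\geq3$, then the isogeny class of $A$ is finite. Moreover, only finitely many abelian varieties over $F$, up to $F$-isomorphism, become isogenous to $A$ over $\Kbar$.
\end{enumerate}
\end{thm}

Part (\ref{I:Tate}) concerns one prime at a time and is the easy part; compare the results of Barnea and Larsen \cite{BL} on random generation in $\ell$-adic groups. The other two parts involve all primes at once.

When $e=2$, finiteness depends on $A$. Suppose that $A$ is defined over $K$, and let $G_\ell$ be the Zariski closure of the image of $\Gal_K$ in $\GL_{V_\ell(A)}$. After a finite extension of $K$, all the groups $G_\ell$ are connected. Let $\calS$ be the set of primes $\ell$ for which $\Lie(G_\ell)$ has an ideal isomorphic to $\mathfrak{sl}_2(\QQ_\ell)$.

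\begin{thm}\label{T:two}
Let $A$ be a non-zero abelian variety over a number field $K$ for which the groups $G_\ell$ are connected. For almost all $\sigma\in\Gal_K^2$, the isogeny class of $A$ over $\Kbar(\sigma)$ is finite if $\sum_{\ell\in\calS}1/\ell$ converges, and is infinite otherwise.
\end{thm}

For example, the class is infinite for an elliptic curve without complex multiplication. It is finite when $G_\ell=\GSp_{2g}$ for all $\ell$, with $g\geq2$. If $A$ satisfies the Mumford--Tate conjecture, then the series diverges exactly when the Mumford--Tate group has a simple factor of type $A_1$ over $\CC$. Without connectedness the probability of finiteness can lie strictly between $0$ and $1$ (Remark~\ref{R:CM}), and we do not give a criterion in that case. The exceptional role of $2\times2$ matrices is familiar from work on random generation of groups \cite{KL} and of algebras \cite{KMP}.

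We say that an abelian variety is \emph{CM} if all of its geometric simple factors have complex multiplication. Theorem~\ref{T:main}(\ref{I:three}) reduces the counting of such varieties to the counting of CM fields. This leads to the following extension of \cite{FrJ05}.

\begin{thm}\label{T:CM}
Let $K$ be a number field. For each $g\geq1$ there is an integer $e_g$ with the following property: if $e\geq e_g$, then for almost all $\sigma\in\Gal_K^e$ there are only finitely many isomorphism classes of $g$-dimensional CM abelian varieties over $\Kbar(\sigma)$. The least possible value of $e_2$ is $4$.
\end{thm}

\subsection{Algebras generated by Galois}\label{SS:algebras}
Fix an abelian variety $A$ of dimension $g\geq1$ over $K$. Denote the Galois actions on its Tate modules and on its $\ell$-torsion by
\[
\rho_\ell\colon\Gal_K\to\Aut(T_\ell(A))\quad\text{and}\quad \rhobar_\ell\colon\Gal_K\to\Aut(A[\ell]).
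\]
For a field $K\subseteq F\subseteq\Kbar$, let $R_\ell(F)$ be the $\ZZ_\ell$-span of $\rho_\ell(\Gal_F)$ in $\End(T_\ell(A))$. A $\ZZ_\ell$-subalgebra of $\End(T_\ell(A))$ is closed, and it contains the inverse of each automorphism that it contains. So $R_\ell(\Kbar(\sigma))$ is the $\ZZ_\ell$-algebra generated by $\rho_\ell(\sigma_1),\ldots,\rho_\ell(\sigma_e)$. Our finiteness results come from comparing this algebra with the one attached to a number field.

\begin{prop}\label{P:key}
There is a finite Galois extension $L/K$ with the following property. Let $e\geq2$, let $\beta_1,\ldots,\beta_e\in\Gal_K$, and let $K'$ be the subfield of $L$ fixed by the $\beta_i$. Let $\mu$ be Haar measure on $\Omega=\prod_i\beta_i\Gal_L$, scaled to have total mass $1$, and put
\[
U_\ell=\{\sigma\in\Omega: R_\ell(\Kbar(\sigma))\neq R_\ell(K')\}.
\]
\begin{enumerate}
\item\label{I:key a} For every $\ell$ and almost all $\sigma\in\Omega$, the algebra $R_\ell(\Kbar(\sigma))$ has finite index in $R_\ell(K')$.
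\item\label{I:key b} We have $\mu(U_\ell)=O(\ell^{1-e})$.
\item\label{I:key c} If $e=2$ and the groups $G_\ell$ are connected, then $\mu(U_\ell)=O(\ell^{-2})$ for $\ell\notin\calS$.
\end{enumerate}
The implied constants do not depend on $\ell$.
\end{prop}

The passage from algebras to isogenies is elementary.

\begin{lemma}\label{L:finite}
Let $K\subseteq K'\subseteq F\subseteq\Kbar$, with $K'$ a number field. Suppose that there is an integer $m\geq1$ such that $mR_\ell(K')\subseteq R_\ell(F)$ for all $\ell$. Then the isogeny class of $A_F$ is finite.
\end{lemma}
\begin{proof}
A member of the class has the form $B=A_F/C$, where $C=\bigoplus_\ell C_\ell$ is a finite $\Gal_F$-stable subgroup of $A(\Kbar)$. The group $C'=\bigoplus_\ell R_\ell(K')C_\ell$ is finite and $\Gal_{K'}$-stable, and $mC'\subseteq C\subseteq C'$. By Faltings' theorem there are finitely many possibilities for $B'=A_{K'}/C'$, up to isomorphism. Multiplication by $m$ on $A$ induces an isogeny $B'_F\to B$ whose kernel lies in $B'[m]$. So each $B'$ accounts for finitely many $B$.
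\end{proof}

We now deduce parts (\ref{I:Tate}) and (\ref{I:three}) of Theorem~\ref{T:main}, and the finiteness assertion of Theorem~\ref{T:two}. Every abelian variety over $\Kbar(\sigma)$ has a model over a finite extension $K_1$ of $K$ with $\sigma\in\Gal_{K_1}^e$, and there are countably many such models. It is therefore enough to consider our fixed $A/K$. Since $\Gal_K^e$ is a finite union of sets $\Omega$ as in Proposition~\ref{P:key}, we may also fix $\Omega$. Note that $F=\Kbar(\sigma)$ contains $K'$ for all $\sigma\in\Omega$.

By Proposition~\ref{P:key}(\ref{I:key a}), almost all $\sigma$ satisfy $R_\ell(F)\otimes\QQ_\ell=R_\ell(K')\otimes\QQ_\ell$ for every $\ell$. Faltings' theorems over $K'$ then show that $V_\ell(A)$ is a semisimple $\Gal_F$-module and that
\[
\End_{\Gal_F}(T_\ell(A))=\End(A_{K'})\otimes\ZZ_\ell\subseteq\End(A_F)\otimes\ZZ_\ell\subseteq\End_{\Gal_F}(T_\ell(A)).
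\]
This proves Theorem~\ref{T:main}(\ref{I:Tate}).

Suppose that $e\geq3$, or that we are in the convergent case of Theorem~\ref{T:two}. Parts (\ref{I:key b}) and (\ref{I:key c}) of the proposition give $\sum_\ell\mu(U_\ell)<\infty$. By the first Borel--Cantelli lemma, almost every $\sigma$ lies in only finitely many $U_\ell$. At those primes $R_\ell(F)$ still has finite index in $R_\ell(K')$, so Lemma~\ref{L:finite} shows that the isogeny class of $A_F$ is finite.

For the last assertion of Theorem~\ref{T:main}(\ref{I:three}), we may now assume that all isogeny classes over $F$ are finite. Let $B/F$ be isogenous to $A$ over $\Kbar$. All homomorphisms between them are defined over $F(A[3],B[3])$ by \cite{Si}, and this field has degree over $F$ bounded in terms of $g$. The group $\Gal_F$ is topologically finitely generated, so it has finitely many open subgroups of each index. Hence there is a finite extension $F'/F$, independent of $B$, over which $A$ and $B$ are isogenous. Thus $B$ is an abelian subvariety of $\Res_{F'/F}(B_{F'})$, which lies in the finite isogeny class of $\Res_{F'/F}(A_{F'})$. An abelian variety has finitely many abelian subvarieties up to isomorphism \cite{LOZ}, and the assertion follows.

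Proposition~\ref{P:key} is proved in \S\ref{S:key}, using a dimension estimate from \S\ref{S:tuples}. The assertions that isogeny classes are infinite are proved in \S\ref{S:infinite}, and Theorem~\ref{T:CM} is proved in \S\ref{S:CM}.

\section{Tuples that fail to generate}\label{S:tuples}

Let $k$ be an algebraically closed field and let $G$ be a Zariski closed subgroup of $\GL_n(k)$, with identity component $G^\circ$. Write $R(G)$ for its linear span in $M_n(k)$. The \emph{degree} of a locally closed subset of an affine space is the sum of the degrees of the closures of its irreducible components.

Let $e\geq2$, and let $X_1,\ldots,X_e$ be cosets of $G^\circ$, not necessarily distinct, that together generate $G$. Define
\begin{equation}\label{E:Z}
X=X_1\times\cdots\times X_e,\qquad Z=\{x\in X: x_1,\ldots,x_e\text{ do not generate the algebra }R(G)\}.
\end{equation}
The algebra generated by the $x_i$ is spanned by the words of length less than $n^2$. So $Z$ is cut out in $X$ by minors, which have integer coefficients and degree at most $n^4$.

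When $G$ is connected, let $\Sigma(G)$ be the set of $G$-stable Lie subalgebras of $\Lie(G)$ that are isomorphic to $\mathfrak{sl}_2(k)$. For $\s\in\Sigma(G)$, let $Z_\s$ be the closed set of $x\in X$ whose entries, acting by conjugation, have a common eigenvector in $\s$.

\begin{thm}\label{T:codim}
Fix $n$, $e\geq2$ and $D$. Suppose that $R(G)$ is semisimple, and that the degree of $G^\circ$ and the index $[G:G^\circ]$ are at most $D$. Suppose also that the characteristic of $k$ is zero, or is sufficiently large in terms of $n$, $e$ and $D$.
\begin{enumerate}
\item\label{I:codim a} We have $\dim Z\leq\dim X-(e-1)$.
\item\label{I:codim b} If $e=2$ and $G$ is connected, then $Z-\bigcup_{\s\in\Sigma(G)}Z_\s$ has dimension at most $\dim X-2$.
\end{enumerate}
\end{thm}
\begin{proof}
We first reduce to $k=\CC$. As a set, $G^\circ$ is cut out in $\GL_n(k)$ by polynomials of degree at most $D$ \cite{He}. So $G$ and the $X_i$ are described by a bounded number of elements of $k$. In such a bounded family, irreducibility, dimension and the tangent spaces of the reduced varieties are first-order definable, uniformly in $k$ \cite{DS}. The same is true of the semisimplicity of $R(G)$. For fixed $n$, $e$ and $D$, the theorem is thus a sentence in the language of fields. By the Lefschetz principle it suffices to prove it over $\CC$.

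Since $\CC^n$ is a faithful semisimple $G$-module, $G^\circ$ is reductive. We claim that there is a finite set $\calJ$ of closed subgroups of $G$, each of dimension less than $\dim G$, such that the entries of every $x\in Z$ lie in a single conjugate of a member of $\calJ$.

Take $x\in Z$ and let $H$ be the Zariski closure of the group generated by its entries. Then $H$ meets every component of $G$, and $R(H)\neq R(G)$.

Suppose that $H$ has a non-trivial unipotent radical $U$. By Borel and Tits \cite{BT}, there is a proper parabolic subgroup $P$ of $G^\circ$ that is preserved by every automorphism of $G^\circ$ preserving $U$. Hence $H$ lies in the normalizer $N_G(P)$, which has the same dimension as $P$. These normalizers fall into finitely many conjugacy classes.

Suppose instead that $H^\circ$ is reductive. Both $R(H)$ and $R(G)$ are then semisimple. By the double centralizer theorem, some $v\in M_n(\CC)$ commutes with $H$ but not with $G$. Fix, independently of $x$, a maximal compact subgroup $C$ of $G$. After conjugating $H$ and $v$ by an element of $G$, we may assume that $C$ contains a maximal compact subgroup of $H$. That subgroup is Zariski dense in $H$, so $H$ lies in the Zariski closure $J$ of the stabilizer of $v$ in $C$. The group $J$ meets every component of $G$, and it is proper because it fixes $v$. So $\dim J<\dim G$. A linear representation of a compact Lie group has finitely many conjugacy classes of stabilizers \cite[Chapter~IV]{Br}, and the claim follows.

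For $J\in\calJ$, the tuples lying in a conjugate of $J$ form the image of the variety
\[
\{(hJ,x)\in G/J\times G^e: x_i\in hJh^{-1}\text{ for all }i\}.
\]
This variety has dimension
\begin{equation}\label{E:dim}
\dim G/J+e\dim J=\dim X-(e-1)\dim G/J,
\end{equation}
which proves (\ref{I:codim a}).

Now let $e=2$ and let $G$ be connected. By (\ref{E:dim}), we need only consider those $J$ for which $G/J$ is a curve. If $J$ contains the derived group of $G$, then it is normal. The tuples in question then form $J\times J$, which has codimension $2$. Otherwise, some simple factor of $G$ acts non-trivially on the smooth completion of $G/J$. That curve must be $\PP^1$, the group $G$ acts on it through a surjection $\pi\colon G\to\PGL_2$, and the Lie algebra $\s$ of the factor belongs to $\Sigma(G)$. The action of $G$ on $\s$ is the adjoint action through $\pi$. Every conjugate of $J$ fixes a point of $\PP^1$, and so it preserves a line in $\s$. The corresponding tuples therefore lie in $Z_\s$, and this proves (\ref{I:codim b}).
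\end{proof}

To turn dimensions into probabilities, we only need the elementary bound
\begin{equation}\label{E:count}
|Y\cap\FF_\ell^{\,m}|\leq\deg(Y)\,\ell^{\dim Y}
\end{equation}
for a locally closed subset $Y$ of $\FFbar_\ell^{\,m}$. It follows from B\'ezout's inequality by induction on the dimension: slice each component by the $\ell$ hyperplanes on which a non-constant coordinate takes a value in $\FF_\ell$.

\section{Proof of Proposition~\ref{P:key}}\label{S:key}

We return to the abelian variety $A/K$ and the notation of \S\ref{SS:algebras}.

\subsection{Monodromy groups and their reductions}
Let $\calH_\ell$ be the Zariski closure of $G_\ell^\circ$ in the $\ZZ_\ell$-group scheme $\GL_{T_\ell(A)}$, and let $H_\ell$ be its special fiber.

\begin{thm}[Bogomolov, Serre, Wintenberger]\label{T:Serre}
One can choose a finite Galois extension $L/K$ and integers $N$ and $\kappa$ with these properties.
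\begin{enumerate}
\item\label{I:open} For every $\ell$, the group $\rho_\ell(\Gal_L)$ is an open subgroup of $G_\ell^\circ(\QQ_\ell)$.
\item\label{I:index} For $\ell\geq\kappa$, the group scheme $\calH_\ell$ is reductive with connected fibers, and $\rhobar_\ell(\Gal_L)$ has index at most $N$ in $H_\ell(\FF_\ell)$.
\item\label{I:indep} The group $\Gal_L$ maps onto $\prod_{\ell\geq\kappa}\rhobar_\ell(\Gal_L)$.
\end{enumerate}
\end{thm}

For (\ref{I:open}), see \cite{Bo} and \cite[no.~133]{SeIV}. Part (\ref{I:index}) combines \cite[no.~137]{SeIV} with \cite{Wi}; see also \cite{Zy19}. For (\ref{I:indep}), see \cite{Se13}. This $L$ will be the field of Proposition~\ref{P:key}. We also need the integral form of Faltings' theorem, for which see \cite[Th\'eor\`eme~2.7]{De} and \cite{Za85}.

\begin{thm}[Faltings]\label{T:Faltings}
Let $K'$ be a finite extension of $K$. For all sufficiently large $\ell$, the algebra $R_\ell(K')$ is the commutant of $\End(A_{K'})$ in $\End(T_\ell(A))$, and $A[\ell]$ is a semisimple $\Gal_{K'}$-module.
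\end{thm}

\begin{lemma}\label{L:degree}
For $\ell\geq\kappa$, the degree of $H_\ell$ in the space of $2g\times 2g$ matrices is bounded independently of $\ell$.
\end{lemma}
\begin{proof}
Embed each $\QQ_\ell$ in $\CC$. Up to conjugacy in $\GL_{2g}(\CC)$, a maximal torus $T$ of $G^\circ_{\ell,\CC}$ does not depend on $\ell$; see \cite[no.~133]{SeIV} or \cite{LP}. The roots of $G^\circ_{\ell,\CC}$ are among the weights of $T$ on $M_{2g}(\CC)$. They determine the coroots, because the trace form is a Weyl-invariant inner product on the cocharacters of $T$. The root datum determines the group, and a representation is determined by its restriction to $T$. So the groups $G^\circ_{\ell,\CC}$ lie in finitely many conjugacy classes, and their degrees are bounded.

We pass to the special fiber as in \cite[\S2]{Ch}. The closure of $G_\ell^\circ$ in $\PP^{4g^2}_{\ZZ_\ell}$ is flat over $\ZZ_\ell$, so its two fibers have the same dimension and degree. The closure of $H_\ell$ is a component of the special fiber of that dimension, and hence $\deg H_\ell\leq\deg G_\ell^\circ$.
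\end{proof}

\begin{lemma}\label{L:A1}
For all sufficiently large $\ell$, the set $\Sigma(H_{\ell,\FFbar_\ell})$ consists of the Lie algebras of the simple factors of type $A_1$. One of these factors is defined over $\FF_\ell$ if and only if $\ell\in\calS$.
\end{lemma}
\begin{proof}
When $\ell$ is large in terms of $g$, the Lie algebra of $H_{\ell,\FFbar_\ell}$ is the direct sum of its center and the Lie algebras of the simple factors. The latter are non-trivial, simple and pairwise non-isomorphic modules for the group. This gives the first assertion.

Since $\calH_\ell$ is reductive, its two fibers are quasi-split. They have the same Dynkin diagram, with the same unramified Galois action. Both conditions in the second assertion say that Frobenius fixes an isolated vertex of this diagram.
\end{proof}

\subsection{Proof of Proposition~\ref{P:key}}
Observe that $\Gal_{K'}$ is generated by $\Gal_L$ and $\beta_1,\ldots,\beta_e$.

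For part (\ref{I:key a}), fix $\ell$ and let $G$ be the Zariski closure of $\rho_\ell(\Gal_{K'})$ over $\Qbar_\ell$. It is generated by the cosets $X_i=\rho_\ell(\beta_i)G^\circ$, and $R(G)=R_\ell(K')\otimes\Qbar_\ell$ is semisimple by \cite{Fa}. By Theorem~\ref{T:codim}(\ref{I:codim a}), the set $Z$ of (\ref{E:Z}) is a proper closed subset of the smooth irreducible variety $X$. By Theorem~\ref{T:Serre}(\ref{I:open}), the image of $\mu$ in $X(\QQ_\ell)$ is a translate of Haar measure on a compact open subgroup of $G_\ell^\circ(\QQ_\ell)^e$. A proper closed subvariety is a null set for such a measure. So for almost all $\sigma$, the $\ZZ_\ell$-modules $R_\ell(\Kbar(\sigma))\subseteq R_\ell(K')$ have the same rank.

For the remaining parts we may take $\ell$ as large as we like. The group $\rho_\ell(\Gal_{K'})$ normalizes $G_\ell^\circ$ and preserves $T_\ell(A)$, so $\rhobar_\ell(\Gal_{K'})$ normalizes $H_\ell$. We now work over $\FFbar_\ell$, and define $X$ and $Z$ by (\ref{E:Z}) with
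\[
G=\rhobar_\ell(\Gal_{K'})\,H_\ell\quad\text{and}\quad X_i=\rhobar_\ell(\beta_i)H_\ell.
\]
Then $G^\circ=H_\ell$, the index $[G:G^\circ]$ is at most $[L:K]$, and the $X_i$ generate $G$.

By Theorem~\ref{T:Faltings}, $R_\ell(K')$ is a direct summand of the $\ZZ_\ell$-module $\End(T_\ell(A))$. So $\overline R=R_\ell(K')\otimes\FF_\ell$ embeds in $\End(A[\ell])$ as the span of $\rhobar_\ell(\Gal_{K'})$. By the same theorem, $\overline R$ is semisimple. The integral linear forms that vanish on $R_\ell(K')$ vanish on $G_\ell^\circ$, and hence on $\calH_\ell$. Their reductions cut out $\overline R$, so $R(G)=\overline R\otimes\FFbar_\ell$. Together with Lemma~\ref{L:degree}, this shows that Theorem~\ref{T:codim} applies with $D$ independent of $\ell$.

By Nakayama's lemma, $\sigma\in\Omega$ belongs to $U_\ell$ exactly when $\rhobar_\ell(\sigma)\in Z(\FF_\ell)$. The point $\rhobar_\ell(\sigma)$ is uniformly distributed on a set with $|\rhobar_\ell(\Gal_L)|^e$ elements. Since $H_\ell$ is connected, we have $|H_\ell(\FF_\ell)|\geq(\ell-1)^{\dim H_\ell}$. Theorem~\ref{T:Serre}(\ref{I:index}) therefore gives
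\begin{equation}\label{E:prob}
\mu(U_\ell)\leq N^e\,\frac{|Z(\FF_\ell)|}{(\ell-1)^{\dim X}}.
\end{equation}
The degree of $Z$ is bounded by Lemma~\ref{L:degree} and B\'ezout's inequality. Part (\ref{I:key b}) now follows from (\ref{E:count}), (\ref{E:prob}) and Theorem~\ref{T:codim}(\ref{I:codim a}).

Finally, suppose that $e=2$, that $G_\ell$ is connected and that $\ell\notin\calS$. Then $G=H_\ell$. Let $\phi$ denote the Frobenius of $\FFbar_\ell/\FF_\ell$, and let $Y$ be an irreducible component of $Z$ of codimension $1$ in $X$. By Theorem~\ref{T:codim}(\ref{I:codim b}), we have $Y\subseteq Z_\s$ for some $\s$ in the finite set $\Sigma(G)$. By Lemma~\ref{L:A1}, the conjugate $\s'=\phi(\s)$ is different from $\s$. Hence the homomorphism
\[
G\to\Aut(\s)\times\Aut(\s')\cong\PGL_2\times\PGL_2
\]
is surjective. The pairs in $\PGL_2$ with a common eigenvector in $\mathfrak{sl}_2$ form a proper closed set, so $Z_\s\cap Z_{\s'}$ has codimension at least $2$ in $X$. Now $Y(\FF_\ell)$ lies in $Y\cap\phi(Y)$, which has bounded degree and is contained in $Z_\s\cap Z_{\s'}$. Applying (\ref{E:count}) to these intersections and to the remaining components of $Z$, we obtain $|Z(\FF_\ell)|=O(\ell^{\dim X-2})$. With (\ref{E:prob}), this proves part (\ref{I:key c}).\qed

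\section{Infinite isogeny classes}\label{S:infinite}

We keep $A/K$ and the field $L$ of Theorem~\ref{T:Serre}. Call a prime $\ell$ \emph{exceptional} for $\sigma\in\Gal_K^e$ if some subgroup of $A[\ell]$ is stable under all the $\sigma_i$ but not under $\Gal_L$.

\begin{lemma}\label{L:infinite}
If infinitely many primes are exceptional for $\sigma$, then the isogeny class of $A$ over $\Kbar(\sigma)$ is infinite.
\end{lemma}
\begin{proof}
Suppose that the class is represented by $B_1,\ldots,B_r$. Choose a number field $L'\supseteq L$ over which the $B_j$, and all homomorphisms $A_{\Kbar}\to B_{j,\Kbar}$, are defined. A finite subgroup that is stable under the $\sigma_i$ is the kernel of one of these homomorphisms, so it is stable under $\Gal_{L'}$. By Theorem~\ref{T:Serre}(\ref{I:indep}), the image of $\Gal_{L'}$ is open in $\prod_{\ell\geq\kappa}\rhobar_\ell(\Gal_L)$. Hence $\rhobar_\ell(\Gal_{L'})=\rhobar_\ell(\Gal_L)$ for all large $\ell$, and no such $\ell$ is exceptional.
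\end{proof}

As in \cite[\S1.1]{Zy16}, we work on one coset $\Omega=\prod_i\beta_i\Gal_L$ at a time. By Theorem~\ref{T:Serre}(\ref{I:indep}), the random variables $\rhobar_\ell(\sigma)$ with $\ell\geq\kappa$ are independent on $\Omega$. The second Borel--Cantelli lemma then shows that Lemma~\ref{L:infinite} applies to almost all $\sigma\in\Omega$, provided that
\begin{equation}\label{E:diverge}
\sum_\ell\mu(\{\sigma\in\Omega:\ell\text{ is exceptional for }\sigma\})=\infty.
\end{equation}

\subsection{Proof of Theorem~\ref{T:two}}
The convergent case was settled in \S\ref{SS:algebras}. It remains to show that each large $\ell\in\calS$ is exceptional with probability at least $1/(2\ell)$.

Since $G_\ell$ is connected, we have $\rhobar_\ell(\Gal_K)\subseteq H_\ell(\FF_\ell)$. By Lemma~\ref{L:A1}, there is a central isogeny $\iota$, defined over $\FF_\ell$, from $\SL_2$ onto a normal subgroup of $H_\ell$. Conjugation on this subgroup gives a homomorphism $H_\ell\to\PGL_2$, and hence an action of $\Gal_K$ on $\PP^1(\FF_\ell)$. For $\ell>N$, a subgroup of index at most $N$ in $H_\ell(\FF_\ell)$ contains every element of order $\ell$. So $\rhobar_\ell(\Gal_L)$ contains $\iota(\SL_2(\FF_\ell))$, and $\Gal_L$ is doubly transitive on $\PP^1(\FF_\ell)$.

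A given point is thus fixed by both $\sigma_1$ and $\sigma_2$ with probability $(\ell+1)^{-2}$. For two given points the probability is $\ell^{-2}(\ell+1)^{-2}$. By inclusion and exclusion, a common fixed point exists with probability at least
\[
\frac{1}{\ell+1}-\frac{1}{2\ell(\ell+1)}\geq\frac1{2\ell}.
\]

Let $z$ be a common fixed point. Let $U$ be the image under $\iota$ of the subgroup of order $\ell$ in $\SL_2(\FF_\ell)$ that fixes $z$. Both $\rhobar_\ell(\sigma_i)$ normalize $U$, so they preserve the proper subgroup $W=A[\ell]^U$. If $W$ were stable under $\Gal_L$, then it would have a non-zero $\Gal_L$-stable complement by Theorem~\ref{T:Faltings}. The $\ell$-group $U\subseteq\rhobar_\ell(\Gal_L)$ would fix a non-zero vector of that complement, contrary to the definition of $W$. So $\ell$ is exceptional.\qed

\begin{remark}\label{R:CM}
Let $A/\QQ$ be an elliptic curve with complex multiplication by an imaginary quadratic field $E$, and let $e=2$. Theorem~\ref{T:two}, applied over $E$, shows that the isogeny class is finite for almost all $\sigma\in\Gal_E^2$. Now suppose that some $\beta_i$ acts non-trivially on $E$. For large $\ell$, the group $\rhobar_\ell(\Gal_L)$ is a Cartan subgroup, and it is transitive on the $n=\ell\pm1$ lines of $A[\ell]$ that it does not preserve. Each of these lines is stable under $\sigma$ with probability $n^{-2}$. At most two are stable at once, because $\rhobar_\ell(\sigma_i)$ is not scalar. So $\ell$ is exceptional with probability at least $1/(2n)$, and (\ref{E:diverge}) holds. The isogeny class of $A$ over $\Qbar(\sigma)$ is therefore finite with probability exactly $1/4$.
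\end{remark}

\subsection{Proof of Theorem~\ref{T:main}(\ref{I:one})}
As in \S\ref{SS:algebras}, it suffices to treat our fixed $A/K$ and a single coset $\Omega=\beta\Gal_L$. Let $K'$ be the subfield of $L$ fixed by $\beta$. Then $\Gal_{K'}$ is generated by $\Gal_L$ and any $\sigma\in\Omega$. Let $\calT$ be the set of primes $\ell$ for which $A[\ell]$ contains a $\Gal_{K'}$-stable line.

Suppose first that $\calT$ is finite. Zywina \cite[Theorem~1.1 and \S1.1]{Zy16} proved that almost every $\sigma\in\Gal_K$ fixes a non-zero point of $A[\ell]$ for infinitely many $\ell$. For $\ell\notin\calT$, the line through such a point cannot be stable under $\Gal_L$. So Lemma~\ref{L:infinite} applies.

Suppose now that $\calT$ is infinite. We claim that $\sum_{\ell\in\calT}1/\ell$ diverges. Embed $\Kbar$ in $\CC$, and let $\Lambda$ be the commutant of $\End(A_{K'})$ in $\End(H_1(A(\CC),\ZZ))$. For large $\ell$, Theorem~\ref{T:Faltings} identifies $\Lambda/\ell\Lambda$ with the span of $\rhobar_\ell(\Gal_{K'})$. This is a semisimple algebra that acts faithfully on $A[\ell]$. So a large prime $\ell$ lies in $\calT$ exactly when there is a ring homomorphism $\Lambda\to\FF_\ell$. Since $\calT$ is infinite, the largest commutative quotient of $\Lambda$ has positive rank over $\ZZ$. Hence $\Lambda$ maps to the ring of integers of a number field. Every large prime that splits completely in that field lies in $\calT$, which proves the claim.

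Take a large $\ell\in\calT$ and a $\Gal_{K'}$-stable line $W\subseteq A[\ell]$, with character $\psi$. Let $\chi$ be the mod $\ell$ cyclotomic character. By the Weil pairing of a fixed polarization, and by semisimplicity, $A[\ell]$ also contains a stable line $W'$ with character $\chi\psi^{-1}$.

We may assume that $\ell$ is unramified in $L$ and that $A$ has good reduction above $\ell$. On an inertia subgroup of $\Gal_L$ above $\ell$, the character $\psi$ is then equal to $1$ or to $\chi$ \cite{Ra}. So the ratio $\theta=\psi^2\chi^{-1}$ of our two characters restricts to $\chi^{\pm1}$ there, and $\theta(\Gal_L)=\FF_\ell^\times$. In particular $W\neq W'$, and $\theta(\sigma)=1$ with probability $1/(\ell-1)$.

When $\theta(\sigma)=1$, the automorphism $\sigma$ acts as a scalar on $W\oplus W'$ and preserves every line in it. The only such lines preserved by $\Gal_L$ are $W$ and $W'$, so $\ell$ is exceptional. Together with the claim, this proves (\ref{E:diverge}).\qed

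\section{Proof of Theorem~\ref{T:CM}}\label{S:CM}

Since $\Gal_K^e$ is open in $\Gal_\QQ^e$, we may assume that $K=\QQ$. Put $F=\Qbar(\sigma)$. For $e\leq3$, the squares of the elliptic curves supplied by \cite{FrJ05} give infinitely many CM surfaces over $F$, for almost all $\sigma$. So $e_2$ cannot be less than $4$.

From now on let $e\geq4$ and fix $g$. We say that a CM field $E$ \emph{occurs} if it is the endomorphism algebra of a geometric simple factor of some $g$-dimensional CM abelian variety $B/F$. Each $E$ has finitely many CM types, and a CM type determines an isogeny class over $\Qbar$. By Theorem~\ref{T:main}(\ref{I:three}) and the first Borel--Cantelli lemma, it suffices to bound the probability that $E$ occurs by the terms of a convergent series. We write $d_E$ for the absolute value of the discriminant of $E$, and $h_E$ for its class number.

\subsection{Arbitrary dimension}
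Let $Y_E$ be the set of isomorphism classes of simple abelian varieties over $\Qbar$ of dimension $[E:\QQ]/2$ with endomorphism ring $\OO_E$. We have $|Y_E|\leq2^gh_E\ll_g d_E$. Tsimerman \cite{Ts} proved that there is a $\delta=\delta(g)>0$ such that every orbit of $\Gal_\QQ$ on $Y_E$ has $\gg_g d_E^{\delta}$ elements.

Suppose that $E$ occurs. All endomorphisms of $B$ are defined over $F(B[3])$, whose degree over $F$ is at most $c=|\GL_{2g}(\FF_3)|$. Over that field, a simple factor of $B$ is isogenous to a variety with endomorphism ring $\OO_E$. So some $y\in Y_E$ has a $\Gal_F$-orbit with at most $c$ elements.

Fix $y\in Y_E$ and assume that $e\geq c$. Let $O_i$ be the orbit of $y$ under the group generated by $\sigma_1,\ldots,\sigma_i$, with $O_0=\{y\}$. If $|O_e|\leq c$, then there are at least $e-c+1$ indices $i$ with $|O_{i-1}|\leq c$ and $\sigma_iy\in O_{i-1}$. Given $\sigma_1,\ldots,\sigma_{i-1}$, this event has probability $\ll_g d_E^{-\delta}$. Summing over $y$ and over the possible sets of indices, we find that $E$ occurs with probability
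\[
\ll_{g,e}d_E^{\,1-\delta(e-c+1)}.
\]
There are $O_g(x^{(g+1)/2})$ fields of degree at most $2g$ with $d_E\leq x$ \cite{Sc}. So the resulting series converges once $e$ is large in terms of $g$.

\subsection{Surfaces}
Let $g=2$. A field $E$ that occurs is imaginary quadratic or quartic, and its Galois closure $\widetilde E$ has degree dividing $8$. Let $E^+$ be the maximal real subfield of $E$ and put $n=d_E/d_{E^+}$. Since $d_{E^+}^2$ divides $d_E$, the integer $n$ has the same prime factors as $d_E$, and $n\leq d_E\leq n^2$.

The Galois group of the maximal pro-$2$ extension of $\QQ$ unramified outside $2n\infty$ has $t$ generators, where $t-1$ is the number of primes dividing $2n$. Note that $2^t=n^{o(1)}$. Counting subgroups of index at most $4$ shows that only $n^{o(1)}$ fields $E$ have a given value of $n$. By Schreier's formula, the class groups of $E$ and $\widetilde E$ have $2$-rank at most $8t$. We will prove that
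\begin{equation}\label{E:surface}
\text{$E$ occurs with probability at most }n^{(1-e)/2+o(1)}.
\end{equation}
This suffices, because the resulting series converges for $e\geq4$.

Fix a primitive CM type $\Phi$ of $E$; there are at most four. Let $E^*\subseteq\widetilde E$ be its reflex field, and let $N^*$ be the reflex norm from ideals of $E^*$ to ideals of $E$. Let $\Gamma$ be the Galois group over $\QQ$ of the Hilbert class field of $\widetilde E$. It contains $M=\Cl(\widetilde E)$ as a normal subgroup. Define
\[
\nu\colon M\to\Cl(E),\qquad \nu(\mathfrak a)=N^*(N_{\widetilde E/E^*}\mathfrak a)^2.
\]

\begin{lemma}\label{L:kernel}
Suppose that $E$ occurs with the type $\Phi$, and let $H$ be the image of $\Gal_F$ in $\Gamma$. Then $H\cap M\subseteq\ker\nu$.
\end{lemma}
\begin{proof}
If $B_{\Qbar}$ has two non-isogenous elliptic factors, then their CM fields are different and both curves are defined over $F$. In that case we replace $B$ by the one with CM by $E$. We may thus assume that $E$ is the center of $\End(B_{\Qbar})\otimes\QQ$. The group $\Gal_F$ normalizes $\OO_E$, so after an $F$-isogeny $\OO_E$ acts on $B_{\Qbar}$. Then $H_1(B(\CC),\ZZ)$ is a projective $\OO_E$-module of rank $r\in\{1,2\}$.

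Take $\tau\in\Gal_F$ fixing $\widetilde E$, with image $\mathfrak a\in M$. The automorphism of $E$ induced by $\tau$ preserves $\Phi$, as one sees from the action of $E$ on $\Lie(B_{\Qbar})$. It is trivial because $\Phi$ is primitive. So $B_{\Qbar}$ is $\OO_E$-linearly isomorphic to its conjugate by $\tau$. By the main theorem of complex multiplication \cite{Sh}, the homology of that conjugate is the tensor product of $H_1(B(\CC),\ZZ)$ with the inverse of $N^*(N_{\widetilde E/E^*}\mathfrak a)$. Comparing Steinitz classes shows that the $r$-th power of this ideal is principal.
\end{proof}

\begin{lemma}\label{L:image}
We have $|\nu(M)|\geq n^{1/2-o(1)}$.
\end{lemma}
\begin{proof}
Let $\Cl^-$ be the kernel of the norm $\Cl(E)\to\Cl(E^+)$. We claim that $\nu(M)$ contains all eighth powers in $\Cl^-$. This is clear when $E$ is quadratic. When $E$ is quartic, the type norm of an ideal $\mathfrak b$ of $E$ is an ideal of $E^*$ with reflex norm $\mathfrak b\,\overline{\mathfrak b}^{\,-1}N_{E/\QQ}(\mathfrak b)$. For $\mathfrak b$ in $\Cl^-$, this has the class of $\mathfrak b^2$. The claim follows because $[\widetilde E:E^*]\leq2$.

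Therefore $|\nu(M)|\geq8^{-8t}h_E/h_{E^+}$. The regulators of $E$ and $E^+$ agree up to a bounded factor, so the Brauer--Siegel theorem gives $h_E/h_{E^+}\geq n^{1/2-o(1)}$.
\end{proof}

We can now prove (\ref{E:surface}). Fix one of the boundedly many subgroups $\Delta$ of $\Gamma/M$, and let $\Gamma_\Delta$ be its inverse image in $\Gamma$. Let $M_0$ be the largest $\Delta$-stable subgroup of $\ker\nu$, and put $M'=M/M_0$.

Suppose that $E$ occurs with type $\Phi$ and that $H$ has image $\Delta$ in $\Gamma/M$. The group $H\cap M$ is $\Delta$-stable, so it lies in $M_0$ by Lemma~\ref{L:kernel}. Hence the image of $H$ in $\Gamma_\Delta/M_0$ is a complement to $M'$. The number of complements is at most
\[
|Z^1(\Delta,M')|\leq|M'|\cdot|H^1(\Delta,M')|.
\]
The group $H^1(\Delta,M')$ is killed by $8$ and is a subquotient of $M^{\oplus 8}$, so its order is at most $8^{64t}=n^{o(1)}$. Each complement pulls back to a subgroup of index at least $|M'|$ in $\Gamma$. Such a subgroup contains the images of all the $\sigma_i$ with probability at most $|M'|^{-e}$.

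The total probability attached to $\Phi$ and $\Delta$ is thus at most $n^{o(1)}|M'|^{1-e}$. Since $|M'|\geq|\nu(M)|$, Lemma~\ref{L:image} gives (\ref{E:surface}). This completes the proof of Theorem~\ref{T:CM}.\qed

\end{document}
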